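# A short proof of the Matsushima theorem for Sasaki–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. He proved a conjecture of Martelli, Sparks and Yau: the identity component of the holomorphic isometry group of a Sasaki–Einstein manifold is the identity component of a maximal compact subgroup of the automorphism group of its cone. We give a direct proof, based on one integration-by-parts formula on the cone and on averaging over a compact group. The proof uses no volume minimization, no deformation of the Reeb field and no earlier Matsushima-type theorem.

## 1. Introduction

Let $(M,g)$ be a compact connected Sasaki–Einstein manifold of dimension $2n+1\ge 3$. Thus
$$C=\mathbb R_{>0}\times M,\qquad \bar g=dr^2+r^2g$$
is Ricci-flat and Kähler, with complex structure $J$. The Reeb field $\xi=J(r\partial_r)$ is holomorphic and Killing. Let $X=C\cup\{o\}$ be the underlying affine variety. We give $\operatorname{Aut}(X)$ the compact-open topology. It may be taken to consist of either the holomorphic or the algebraic automorphisms, and the proof is the same in both cases.

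An isometry of $M$ is *holomorphic* if its extension to $C$ is holomorphic. Let $G\subset\operatorname{Aut}(X)$ be the identity component of the group of holomorphic isometries. It is compact, and the flow of $\xi$ lies in its centre.

**Theorem.**

(a) *Every compact subgroup of $\operatorname{Aut}(X)$ that contains $G$ has identity component $G$.*

(b) *$G$ is contained in a maximal compact subgroup of $\operatorname{Aut}(X)$.*

*Hence $G$ is the identity component of a maximal compact subgroup of $\operatorname{Aut}(X)$.*

### Previous work

This is the Sasakian analogue of Matsushima's theorem [Ma]. Martelli, Sparks and Yau [MSY, §4.3] proved it for quasi-regular metrics and conjectured it in general.

He [He] proved the general case. He first shows that $\xi$ is central in the Lie algebra of a maximal compact subgroup, using the volume functional, the Futaki invariant and quasi-regular approximation. He then deforms $g$ to quasi-regular Sasaki–Ricci solitons, controls their isometry groups by a theorem of Grove–Karcher–Ruh, and applies an orbifold version of a theorem of Tian–Zhu.

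Later results shorten this route. Matsushima's theorem for vector fields *commuting with $\xi$* can be proved directly on the cone: see Hein–Sun [HS, Theorem 2.14(3)] and, for singular cones, Donaldson–Sun [DS, Appendix]. Analogues for Kähler–Ricci shrinkers are in [CDS, EZ]. These results can replace the second half of He's proof.

One must still show that a compact connected group containing $G$ commutes with $\xi$. This follows from the fact that $\xi$ is the unique minimizer of a volume functional, either as in [MSY, He] or in the valuative form of [LL, XZ]. Combining volume minimization with a Matsushima theorem in this way is the shortest earlier route that I know.

### What is new

The theorem is He's, and the contribution here is the proof. We show that **the computation behind Matsushima's theorem also proves that $\xi$ is central**, if it is applied to holomorphic vector fields of all weights $\mu\le0$ and not only $\mu=0$. The theory of volume minimization is then not needed, and irregular Reeb fields require no special treatment. We also prove (b), which is taken for granted in [He]. It needs an argument because $\operatorname{Aut}(X)$ can be infinite-dimensional.

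For $\mu=0$, our computation is a cone version of the classical Lichnerowicz–Matsushima argument. For $\mu<0$, it is related to the rigidity of subquadratic harmonic functions on Ricci-flat Kähler cones in [CT] and [HS, Theorem 2.14(1)]. We use none of these results.

### Background

Besides textbook differential geometry and Lie theory, we use two standard facts. Neither involves the Einstein condition.

**(A) The affine variety $X$** ([vC]; see also [DS, §2.3]). The variety $X$ is normal, and its coordinate ring is the finitely generated algebra
$$R=\bigoplus_{\lambda\ge0}R_\lambda,\qquad R_\lambda=\{f\in\mathcal O(C): r\partial_rf=\lambda f\}=\{f\in\mathcal O(C):\xi f=i\lambda f\}.$$
By normality, holomorphic functions on $C$ extend across $o$. In particular, a homogeneous holomorphic function of degree zero is constant, and one of negative degree vanishes.

**(B) Bochner–Montgomery** ([BM]; [MZ, Chapter V]). A compact group acting continuously and effectively by diffeomorphisms on a connected manifold is a Lie group, and the action is smooth.

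We apply (B) to the smooth locus of $X$. The Lie algebra of a compact subgroup of $\operatorname{Aut}(X)$ is thereby a Lie algebra of real holomorphic vector fields on $C$.

## 2. The computation

Let $e_1,\dots,e_{n+1}$ be a local unitary frame of $T^{1,0}C$. Subscripts on functions denote successive covariant derivatives, and repeated indices are summed. Put $\rho=r^2/2$. On a cone $\operatorname{Hess}\rho=\bar g$, so
$$\rho_{j\bar k}=\delta_{jk},\qquad \rho_{jk}=0. \tag{1}$$
The Euler field $E=\rho_{\bar k}e_k$ is holomorphic and satisfies
$$E+\bar E=r\partial_r,\qquad i(E-\bar E)=\xi,\qquad E\rho=\bar E\rho=\rho .$$
Since $\operatorname{Ric}(\bar g)=0$, the Ricci identity gives, for every function $f$,
$$f_{jk\bar k}=(f_{k\bar k})_j,\qquad f_{\bar j\bar kk}=(f_{k\bar k})_{\bar j}. \tag{2}$$
This is the only way in which the Einstein condition enters.

For a complex tensor field $T$ on $C$, write $\|T\|^2=\int_{\{r=1\}}|T|^2$.

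**Lemma 1.** *Suppose that $\nabla_{\bar k}\nabla_kT=0$, $\nabla_ET=pT$ and $\nabla_{\bar E}T=qT$, with $p,q\in\mathbb R$. Then*
$$\|\nabla^{1,0}T\|^2=2p\,(p+q+n)\,\|T\|^2 .$$

*Proof.* Let $Z=\langle\nabla_kT,T\rangle\,\bar e_k$, where the Hermitian product is linear in its first argument. Then
$$\operatorname{div}Z=|\nabla^{1,0}T|^2,\qquad Z\rho=\langle\nabla_ET,T\rangle=p|T|^2.$$
So the radial component of $Z$ is $p|T|^2/r$. Since $|T|^2$ is homogeneous of degree $2(p+q)$, the flux of $Z$ through $\{r=t\}$ is $p\,t^{2(p+q+n)}\|T\|^2$. By the divergence theorem, the derivative of this flux at $t=1$ equals $\int_{\{r=1\}}\operatorname{div}Z$. ∎

**Proposition 2.** *Let $V=V^ke_k$ be a holomorphic vector field on $C$ with $[E,V]=\mu V$ for a real number $\mu\le0$. Put $u=V\rho$. Then $V^k=u_{\bar k}$, and:*

(i) *if $\mu=0$, then $u_{jk}=u_{\bar j\bar k}=0$ and $\xi u=0$;*

(ii) *if $\mu<0$, then $\bar u$ is holomorphic.*

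*Proof.* Differentiating $u=V^j\rho_j$ gives $u_{\bar k}=V^k$, and hence $u_{\bar j\bar k}=0$. From $[E,V]=\mu V$ and $[\bar E,V]=0$ we get
$$Eu=(\mu+1)u,\qquad \bar Eu=u. \tag{3}$$
In particular $\xi u=i\mu u$. Differentiating (3) in the direction $e_j$ and using (1) gives $u_{jk}\rho_{\bar k}=\mu u_j$ and $u_{j\bar k}\rho_k=u_j$. That is,
$$\nabla_E\,\partial u=\mu\,\partial u,\qquad \nabla_{\bar E}\,\partial u=\partial u .$$

The function $h=u_{k\bar k}$ is holomorphic, since $h_{\bar j}=u_{\bar j\bar kk}=0$ by (2). By (3), $u$ is homogeneous of degree $\mu+2$, so $h$ is homogeneous of degree $\mu$. By (A), $h$ is constant, and $h=0$ if $\mu<0$. Thus $u_{jk\bar k}=h_j=0$, and Lemma 1 applies to $T=\partial u$:
$$\|\nabla^{1,0}\partial u\|^2=2\mu(\mu+n+1)\,\|\partial u\|^2. \tag{4}$$
If $\mu=0$, then $u_{jk}$ vanishes on $\{r=1\}$, and so everywhere by homogeneity. This proves (i).

If $\mu<0$, then $h=0$, so Lemma 1 also applies to $T=\bar u$ and to $T=u$:
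$$\|\partial\bar u\|^2=2(\mu+n+2)\|u\|^2,\qquad \|\partial u\|^2=2(\mu+1)(\mu+n+2)\|u\|^2 .$$
Hence $\|\partial u\|^2=(\mu+1)\|\partial\bar u\|^2$. For $\mu\le-1$ this forces $\|\partial u\|=0$. For $-1<\mu<0$ the coefficient in (4) is negative, and again $\|\partial u\|=0$. By homogeneity $\partial u=0$ on $C$, which proves (ii). ∎

## 3. Proof of (a)

Let $K\supset G$ be a compact subgroup of $\operatorname{Aut}(X)$, and let $\mathfrak k\supset\mathfrak g$ be the Lie algebras. We must show that $\mathfrak k=\mathfrak g$. We regard each $Y\in\mathfrak k\otimes\mathbb C$ as a section of $TC\otimes\mathbb C$. Both $Y^{1,0}$ and $\overline{Y^{0,1}}$ are holomorphic.

**Lemma 3.** *Let $Y\in\mathfrak k\otimes\mathbb C$. If $Yf=|Y^{1,0}|^2$ for some smooth $f\colon C\to\mathbb C$, then $Y^{1,0}=0$.*

*Proof.* If $x$ lies outside the compact set $K\cdot o$, then its orbit lies in $C$. Invariance of Haar measure gives
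$$\int_K(Yf)(kx)\,dk=0.$$
So $Y^{1,0}$ vanishes outside $K\cdot o$. Being holomorphic, it vanishes identically. ∎

**Step 1: $\xi$ is central in $\mathfrak k$.** Choose an invariant inner product $B$ on $\mathfrak k$ and extend it complex bilinearly. The operator $\operatorname{ad}\xi$ is real and skew-symmetric. If it is nonzero, there is therefore a nonzero $Y\in\mathfrak k\otimes\mathbb C$ with
$$[\xi,Y]=i\mu Y,\qquad\mu<0.$$
Then $V=Y^{1,0}$ satisfies $[E,V]=\mu V$. By Proposition 2(ii), $\bar u$ is holomorphic, so
$$Y\bar u=V\bar u=V^k\,\overline{u_{\bar k}}=|V|^2 .$$
Lemma 3 gives $V=0$. Thus $\bar Y$ is a holomorphic field of type $(1,0)$, and it commutes with its conjugate $Y$. This is a contradiction, since
$$B(\xi,[Y,\bar Y])=B([\xi,Y],\bar Y)=i\mu\,B(Y,\bar Y)\ne0 .$$

**Step 2: $\mathfrak k=\mathfrak g$.** Let $Y\in\mathfrak k$. By Step 1, Proposition 2(i) applies to $V=Y^{1,0}$. Write $u=a+ib$ with $a,b$ real. The equation $V^k=u_{\bar k}$ says that
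$$Y=\nabla a+J\nabla b .$$

Since $u_{jk}=u_{\bar j\bar k}=0$, the Hessian of $b$, viewed as an endomorphism, commutes with $J$. Hence $\nabla(J\nabla b)=J\operatorname{Hess}b$ is skew-symmetric and commutes with $J$. In other words, $J\nabla b$ is Killing and holomorphic. Moreover,
$$(J\nabla b)\rho=-\xi b=0.$$
So $J\nabla b$ is tangent to the compact level sets of $r$, and its flow consists of holomorphic isometries of $M$, extended to the cone. Thus $J\nabla b\in\mathfrak g$.

It follows that $\nabla a=Y-J\nabla b$ lies in $\mathfrak k$. Lemma 3, applied to $\nabla a$ with $f=a/2$, gives $\nabla a=0$. Therefore $Y\in\mathfrak g$. ∎

## 4. Proof of (b)

By (a), every compact subgroup containing $G$ lies in the normalizer $N$ of $G$ in $\operatorname{Aut}(X)$. We first show that $N$ acts linearly in a suitable embedding of $X$.

Let $\mathfrak m=\bigoplus_{\lambda>0}R_\lambda$. Since $R$ is finitely generated and $R_0=\mathbb C$, the space $\bigoplus_{\lambda\le d}R_\lambda$ is finite-dimensional for each $d$, and $R_\lambda\subset\mathfrak m^2$ for large $\lambda$.

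Each $R_\lambda$ is a $G$-module. Conversely, by Schur's lemma, $\xi$ acts by an imaginary scalar on each finite-dimensional irreducible $G$-submodule of $\mathcal O(X)$. So each such submodule lies in a single $R_\lambda$. Hence $\mathfrak m$ is the sum of all the nontrivial finite-dimensional irreducible $G$-submodules of $\mathcal O(X)$. This description shows that $N$ preserves $\mathfrak m$. It therefore preserves $\mathfrak m^2$, and also
$$W=\text{the sum of the irreducible $G$-submodules of $\mathfrak m$ not contained in $\mathfrak m^2$}.$$

The space $W$ is graded and finite-dimensional, and $W+\mathfrak m^2=\mathfrak m$. By induction on the degree, $W$ generates $R$. So evaluation embeds $X$ as a closed subvariety of $W^*$ that spans $W^*$. Restriction to $X$ then identifies the closed linear group
$$L=\{A\in GL(W^*):A(X)=X\}$$
with a topological subgroup of $\operatorname{Aut}(X)$. Since $N$ preserves $W$, we have $N\subset L$.

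For a compact subgroup $K\supset G$ of $\operatorname{Aut}(X)$, let $H(K)$ be the real vector space of $K$-invariant Hermitian forms on $W^*$. By averaging, it contains a positive definite form. Choose $K$ so that $\dim H(K)$ is minimal, and put
$$\widehat K=\{A\in L: A\text{ preserves every form in }H(K)\}.$$
This is a closed subgroup of a unitary group, so it is compact, and it contains $K$.

Let $K'\supset\widehat K$ be any compact subgroup of $\operatorname{Aut}(X)$. Then $K'\subset N\subset L$ and $H(K')\subset H(K)$. Minimality gives $H(K')=H(K)$, so $K'\subset\widehat K$. Thus $\widehat K$ is a maximal compact subgroup of $\operatorname{Aut}(X)$ containing $G$. By (a), its identity component is $G$. ∎
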